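\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Positivity and Discrete Representations of Right-Angled Artin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang stated a criterion, in terms of singular geodesics, for a right-angled
Artin group to embed discretely in a higher-rank Lie group. We show that it is
false, and replace it by a positivity criterion with a one-page proof. This
gives infinitely many conjugacy classes of discrete, faithful representations
of the pentagon group into $SL(n,\Z)$ for $n\ge 6$. For $n=3,4,5$, where Wang
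also asserted discreteness in $SL(n,\R)$, we prove only faithfulness.
Discreteness for $n=3$ would answer a question of Dey and Hurtado.
\end{abstract}

\section{Introduction}

The \emph{right-angled Artin group} $A(H)$ of a finite graph $H$ has one
generator $s_v$ for each vertex, and the relation $[s_v,s_w]=1$ for each edge
$vw$. The pentagon group $A(C_5)$ is of particular interest because it contains
all closed orientable surface groups \cite{CW}.

These groups have long been known to be linear \cite{Hu}. If $H$ has $m$
vertices, then $A(H)$ embeds in a right-angled Coxeter group on $2m$ generators
\cite{HW,DJ}, and reflection representations \cite{Vi} make it a discrete
subgroup of $GL(2m,\R)$. For the pentagon this takes ten dimensions.

Wang \cite{Wa} aimed at much smaller groups. His main theorem
\cite[Theorem 9]{Wa} asserts that a suitable arrangement of geodesics in the
symmetric space of $G$ yields infinitely many conjugacy classes of discrete,
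faithful representations $A(H)\to G$. His first application
\cite[Theorem 1]{Wa} is to $A(C_5)$ and $SL(n,\R)$ for all $n\ge3$. The main
theorem cannot be proved at its stated strength:

\begin{thm}\label{false}
The hypotheses of Wang's criterion can be satisfied for $H=C_5$ and
$G=PSL(2,\R)^5$, but there is no faithful homomorphism $A(C_5)\to G$.
\end{thm}

In its place we prove Theorem \ref{criterion}, which applies to every finite
graph. The proof follows a single vector through a word using two inequalities,
and needs no geometry at infinity. Its hypothesis can be checked by hand. For
the pentagon, one $2\times2$ determinant gives dimension six.

\begin{thm}\label{six}
For $n\ge6$ there are infinitely many conjugacy classes of discrete, faithful
representations of $A(C_5)$ into $SL(n,\R)$, and infinitely many of these are
realized in $SL(n,\Z)$. There are also infinitely many into $SO(4,3)$.
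\end{thm}

In lower dimensions we recover half of Wang's application. This is the half that
Button \cite{Bu} uses to find the least dimension of a faithful complex
representation of $A(C_5)$.

\begin{thm}\label{faithful}
For $n\ge3$ there are infinitely many conjugacy classes of faithful
representations of $A(C_5)$ into $SL(n,\R)$.
\end{thm}

We therefore fall short of \cite[Theorem 1]{Wa}: \emph{we neither prove nor
disprove discreteness for $n=3,4,5$.} Nor do we settle the embeddings into
$SO(3,2)$ and $SL(5,\Z)$ asserted in \cite{Wa}. For $n=3$ there is a definite
obstacle.

\begin{thm}\label{minimal}
The image of any faithful representation $A(C_5)\to SL(3,\R)$ is Zariski dense
and acts minimally on the manifold of full flags in $\R^3$.
\end{thm}

Dey and Hurtado \cite[Question 1.1]{DH} ask whether a finitely generated,
Zariski-dense, discrete subgroup of a higher-rank simple group must be a lattice
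if its limit set is the whole flag manifold. We know of no answer. Lattices in
$SL(3,\R)$ have finite abelianization and $A(C_5)$ does not, so a discrete
embedding with $n=3$ would answer the question negatively.

Several of the ideas are borrowed. Giving each generator two coordinates comes
from \cite{HW,DJ}, and the use of positivity goes back to Tits and Vinberg
\cite{Vi}; see \cite{DGK} for its role in combination theorems. The induction is
a relative of the ping-pong lemma of Crisp and Farb (see \cite{Ko}). Theorem
\ref{faithful} uses the leading-coefficient method of Shalen \cite{Sh}, which
Button \cite{Bu} applied to the path on four vertices. Theorem \ref{minimal} is
close to \cite[Theorem 1.4]{DH}, and its key step is an elementary case of a
density phenomenon studied in \cite{GU}.

\section{Preliminaries}

\subsection{Symmetric Spaces}

Let $X$ be the symmetric space of $G$, of non-compact type and rank at least
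two, and fix $p_0\in X$. A geodesic through $p_0$ is \emph{singular} if it lies
in more than one maximal flat. Two such geodesics, singular or not, are
\emph{adjacent} if some maximal flat contains both. For a connected
triangle-free graph $H$, Wang's criterion asks for geodesics $\gamma_v$ through
$p_0$ with the following properties.
\begin{itemize}
\item[(G1)] For each edge $vw$, exactly one maximal flat contains $\gamma_v$ and
$\gamma_w$, and the set $S_{vw}$ of singular geodesics through $p_0$ in the
plane they span is finite.
\item[(G2)] If $v\ne w$ and $vw$ is not an edge, then $\gamma_v$ and $\gamma_w$
are not adjacent.
\item[(G3)] For disjoint edges $e,e'$, a member of $S_e$ is adjacent to a member
of $S_{e'}$ only if they are $\gamma_v,\gamma_w$ for an edge $vw$.
\item[(G4)] For distinct edges $uv,vw$, no member of
$S_{uv}\setminus\{\gamma_v\}$ is adjacent to a member of
$S_{vw}\setminus\{\gamma_v\}$.
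\end{itemize}

\subsection{Artin Groups}

Two distinct vertices are \emph{joined} if they span an edge, and \emph{distant}
otherwise. The vertices of $C_5$ are the integers modulo $5$, so $v$ is joined
to $v\pm1$ and distant from $v\pm2$.

A word $s_{v_m}^{k_m}\cdots s_{v_1}^{k_1}$ with all $k_i\ne0$ is \emph{reduced}
if, whenever $i<j$ and $v_i=v_j$, some $v_l$ with $i<l<j$ is distant from $v_i$.
Every element is represented by a reduced word: in a word that is not reduced,
two factors can be commuted together and merged, which lowers $m$. Conversely,
non-empty reduced words are non-trivial. This standard fact also follows from
the proof of Theorem \ref{criterion}, which does not use it. In particular, two
distant generators generate a free group of rank two.

\section{Discrete and Faithful Representations}

\subsection{The Geodesic Criterion}

\begin{proof}[Proof of Theorem \ref{false}]
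Here $X=(\Hyp^2)^5$, with factors numbered $0,\dots,4$, and $p_0=(o,\dots,o)$.
Maximal flats are products of five geodesics. So a direction at $p_0$ is
singular exactly when one of its components is zero. Two directions are adjacent
exactly when their components are linearly dependent in every factor.

Take independent vectors $\alpha,\beta\in T_o\Hyp^2$. Let $\gamma_j$ have
direction $Y_j$, where $Y_0=(\alpha,0,\beta,\beta,0)$ and $Y_j$ is its cyclic
shift by $j$ places to the right. Then
\[
xY_0+yY_1=(x\alpha,\ y\alpha,\ x\beta,\ (x+y)\beta,\ y\beta).
\]
This plane lies in a unique maximal flat, and its singular directions are $Y_0$,
$Y_1$ and $Y_0-Y_1$. By symmetry (G1) holds. Put $Y_j'=Y_j-Y_{j+1}$, so that
\[
\begin{array}{ll}
Y_2=(\beta,0,\alpha,0,\beta), & Y_0'=(\alpha,-\alpha,\beta,0,-\beta),\\
Y_3=(\beta,\beta,0,\alpha,0), & Y_1'=(-\beta,\alpha,-\alpha,\beta,0),\\
Y_4=(0,\beta,\beta,0,\alpha), & Y_2'=(0,-\beta,\alpha,-\alpha,\beta).
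\end{array}
\]
Up to shifting, the pairs of singular directions not in a common $S_e$ are
\[
(Y_0,Y_2),\ (Y_0',Y_2),\ (Y_0',Y_3),\ (Y_0',Y_4),\ (Y_0',Y_1'),\ (Y_0',Y_2').
\]
These have independent components in the factors $0,0,0,4,0,2$ respectively.
None of them is adjacent, which gives (G2)--(G4).

Now let $a=s_0s_2s_0\inv$ and $b=s_3s_1s_3\inv$. The word $aba\inv b\inv$ has
vertex sequence $0,2,0,3,1,3,0,2,0,3,1,3$. Consecutive terms are distant, so the
word is reduced and $[a,b]\ne1$.

However, every homomorphism $\rho:A(C_5)\to PSL(2,\R)$ kills $[a,b]$. If
$\rho(s_1)=1$, then $\rho(b)=1$. Otherwise the centralizer of $\rho(s_1)$ is
abelian, and it contains $\rho(s_0)$ and $\rho(s_2)$. Then $\rho(a)=\rho(s_2)$,
which commutes with $\rho(b)$. So every homomorphism to $G$ kills $[a,b]$.
\end{proof}

The argument in \cite{Wa} breaks down when its ping-pong sets are chosen. The
set $U_\gamma\subset X(\infty)$ must contain the boundary of every flat through
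$\gamma$, and $U_{\gamma_u}$ must be disjoint from $U_{\gamma_w}$ when $u,w$ are
distant. If $u$ and $w$ are both joined to $v$, however, both sets contain the
endpoints of $\gamma_v$.

\subsection{A Positivity Criterion}

\begin{thm}\label{criterion}
Let $H$ be a finite graph and $V$ a finite-dimensional real vector space.
Suppose that for each vertex $v$ we have linear maps $\iota_v:\R^2\to V$ and
$\pi_v:V\to\R^2$, and that the matrices $M_{uv}=\pi_u\iota_v$ satisfy:
\begin{itemize}
\item $M_{vv}=I$;
\item $M_{uv}=0$ if $u$ and $v$ are joined;
\item $M_{uv}$ has positive entries if $u$ and $v$ are distant.
\end{itemize}
Choose $K\ge1$ so that these positive entries lie in $[1/K,K]$. Let
$\lambda\ge16K^4$ and $D=\diag(\lambda,\lambda\inv)$. Then
\[
s_v\longmapsto\phi_v=I+\iota_v(D-I)\pi_v
\]
defines a discrete, faithful representation $A(H)\to SL(V)$. Different values of
$\lambda$ give non-conjugate representations.
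\end{thm}

The map $\phi_v$ acts as $D$ on $\im\iota_v$ and trivially on the complementary
subspace $\ker\pi_v$. So it has determinant $1$, and its trace determines
$\lambda$. If $v$ and $w$ are joined, then $\phi_v-I$ and $\phi_w-I$ have
product zero in either order, so $\phi_v$ and $\phi_w$ commute. Thus we have a
representation.

For $x\in V$ write $x_u=\pi_ux\in\R^2$. Since
$\phi_v^k=I+\iota_v(D^k-I)\pi_v$, the vector $x'=\phi_v^kx$ satisfies
\begin{equation}\label{step}
x'_u=x_u+M_{uv}(D^kx_v-x_v).
\end{equation}
In particular $x'_v=D^kx_v$, and $x'_w=x_w$ when $w$ is joined to $v$.

Call $y\in\R^2$ \emph{balanced} if its entries are positive and
$\max y\le4K^2\min y$. A sum of balanced vectors is balanced. Call $x\in V$
\emph{admissible} if every $x_u$ has positive entries and
\[
\max x_w\le 2K\min x_u\quad
\text{whenever $x_w$ is unbalanced and $u$ is distant from $w$.}
\]

\begin{lemma}\label{one}
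Suppose that $x$ is admissible, $x_v$ is balanced, and $k\ne0$. Then
$x'=\phi_v^kx$ is admissible, $x'_v$ is unbalanced, and $x'_u$ is balanced for
every $u$ distant from $v$.
\end{lemma}

\begin{proof}
Put $p=\max x_v$ and $r=\max x'_v$. The matrix $D^k$ expands one entry of $x_v$
by at least $\lambda$ and shrinks the other. Hence
\[
r\ge\lambda\min x_v\ge4K^2p,\qquad \min x'_v<p,
\]
and $x'_v$ is unbalanced.

One entry of $D^kx_v-x_v$ lies in $[r-p,r]$ and the other in $[-p,0]$. Let $u$
be distant from $v$. By (\ref{step}), each entry of $x'_u-x_u$ is at most $Kr$
and at least
\[
\frac{r-p}{K}-Kp\ \ge\ \frac rK-2Kp\ \ge\ \frac r{2K}.
\]
So $x'_u-x_u$ is balanced, and if $x_u$ is balanced then so is $x'_u$. If $x_u$
is unbalanced, admissibility gives $\max x_u\le2Kp\le r/(2K)$. The entries of
$x'_u$ then lie between $r/(2K)$ and $Kr+r/(2K)$, so $x'_u$ is again balanced.

It remains to check admissibility. All entries are still positive. If $x'_w$ is
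unbalanced, then $w=v$ or $w$ is joined to $v$. For $w=v$, we have just seen
that $r\le2K\min x'_u$ for $u$ distant from $v$. For $w$ joined to $v$ we have
$x'_w=x_w$. Any $u$ distant from $w$ is then different from $v$, so the entries
of $x_u$ have not decreased and the old inequality persists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $\Omega$ be the set of $x\in V$ with every $x_u$ balanced. The point
$x=\sum_v\iota_v(1,1)$ lies in its interior, because each $x_u$ is positive with
$\max x_u\le K^2\min x_u$. This point is admissible.

Apply a non-empty reduced word $s_{v_m}^{k_m}\cdots s_{v_1}^{k_1}$ to $x$, one
factor at a time. We claim that Lemma \ref{one} applies at every step. Suppose
it has applied before step $j$. The coordinate at $v_j$ is affected only by
steps whose vertex is equal to or distant from $v_j$. If there has been no such
step, that coordinate is still balanced. Otherwise the last such step had a
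vertex distant from $v_j$, because the word is reduced, and so it left the
coordinate balanced. This proves the claim.

After the last step the coordinate at $v_m$ is unbalanced. So every non-trivial
element of $A(H)$ is mapped outside $\{h\in SL(V):hx\in\Omega\}$, which is a
neighborhood of the identity. The representation is therefore faithful and
discrete.
\end{proof}

\section{Finding Configurations}

Any block matrix $M=(M_{uv})$ satisfying the three conditions of Theorem
\ref{criterion} comes from a configuration. Take $V$ to be the column space of
$M$, let $\iota_v$ be the $v$th pair of columns, and let $\pi_u$ be the $u$th
pair of coordinates. The task is thus to make the rank of $M$ small.

\subsection{The Model Group}\label{model}

For $H=C_5$, put
\[
M_{v,v+2}=B=\begin{pmatrix}2&4\\1&6\end{pmatrix},\qquad M_{v,v-2}=B^T.
\]
The matrix $M$ is block circulant. Over $\mathbb C$ it is therefore similar to
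the direct sum, over the fifth roots of unity $\zeta$, of the non-zero matrices
$I+\zeta B+\zeta\inv B^T$. Their determinants are
\begin{multline*}
(1+2\zeta+2\zeta\inv)(1+6\zeta+6\zeta\inv)-(4\zeta+\zeta\inv)(\zeta+4\zeta\inv)\\
=8(\zeta^2+\zeta+1+\zeta\inv+\zeta^{-2}).
\end{multline*}
This vanishes exactly when $\zeta\ne1$, so $M$ has rank $2+4=6$. Theorem
\ref{criterion} gives pairwise non-conjugate discrete, faithful representations
into $SL(6,\R)$, one for each $\lambda\ge16\cdot6^4$. Adding a trivial summand
handles $n>6$, and traces still distinguish the representations. This proves the
first assertion of Theorem \ref{six}.

\subsection{Other Groups}

With one more dimension, the generators can be taken to translate along
geodesics through a common point, as in \cite{Wa}. Let $\tau=(1+\sqrt5)/2$. Let
$N(t)$ be the $5\times5$ matrix with entries $1,0,t$ at equal, joined and
distant pairs of vertices of $C_5$. Its eigenvalues are
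\[
1+2t,\qquad 1+t/\tau\ \text{(twice)},\qquad 1-t\tau\ \text{(twice)}.
\]
So $N(-1/2)$ is the Gram matrix of unit vectors $a_v\in\R^4$, and $N(1/\tau)$ is
the Gram matrix of unit vectors $b_v\in\R^3$. (The latter form Lov\'asz's
umbrella \cite{Lo}.)

Let $\iota_v$ have columns $(a_v,b_v)/\sqrt2$ and $(-a_v,b_v)/\sqrt2$ in $\R^7$,
and let $\pi_v=\iota_v^T$. Then $M_{vv}=I$, and $M_{uv}=0$ for joined vertices.
For distant vertices the entries of $M_{uv}$ are $(1/\tau\pm1/2)/2>0$. Theorem
\ref{criterion} applies, and
\[
\phi_v=\exp\left(\log\lambda
\begin{pmatrix}0&a_vb_v^T\\ b_va_v^T&0\end{pmatrix}\right)\in SO(4,3).
\]
This proves the last assertion of Theorem \ref{six}.

\section{Lattices}

Return to the configuration of Section \ref{model}. Since $M$ has integer
entries, $V\cap\Z^{10}$ is a lattice in the six-dimensional space $V$. For a
positive integer $q$, write
\[
R=\begin{pmatrix}q^2+1&q\\q&1\end{pmatrix}=O\diag(\mu,\mu\inv)O\inv,
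\]
where $\mu>1$ and $O$ is a rotation. As $q\to\infty$ we have
$R/q^2\to\diag(1,0)$, so we may take $O\to I$. Fix $q$ so large that $O\inv BO$
has positive entries.

Theorem \ref{criterion} now applies to the maps $\iota_vO$ and $O\inv\pi_v$,
with $\lambda=\mu^l$ for any large integer $l$. The generators and their
inverses are
\[
\phi_v^{\pm1}=I+\iota_v(R^{\pm l}-I)\pi_v.
\]
Since $R\in SL(2,\Z)$, they preserve $V\cap\Z^{10}$. We obtain infinitely many
non-conjugate faithful representations into $SL(6,\Z)$, and hence into
$SL(n,\Z)$ for $n\ge6$. This completes the proof of Theorem \ref{six}.

\section{Dimension Three}

\subsection{Faithfulness}

\begin{proof}[Proof of Theorem \ref{faithful}]
It suffices to treat $n=3$. The matrix $N(-\tau)$ has rank $3$. Factor it over
$\Q(\tau)$ as $(f_u(e_v))$, with $e_v\in\R^3$ and $f_u\in(\R^3)^*$. The
rank-one projections $P_v=e_vf_v$ satisfy $P_vP_w=0$ for joined $v,w$. Choose
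algebraically independent positive reals $z_0,\dots,z_4$, and define a
representation $\psi$ by $\psi(s_v)=I+(z_v-1)P_v$.

We show that $\psi(g)$ is not scalar for any non-empty reduced word
$g=s_{v_m}^{k_m}\cdots s_{v_1}^{k_1}$. Then $s_v\mapsto z_v^{-1/3}\psi(s_v)$ is
a faithful representation into $SL(3,\R)$, and varying $z_0$ gives infinitely
many traces for $s_0$. Inverting $g$ if necessary, we may assume that some $k_i$
is positive. It is enough to show that $\psi(g)$, as a Laurent polynomial in the
$z_v$, has a coefficient of rank one.

\emph{The leading coefficient.} Let $\prec$ be the partial order on
$\{1,\dots,m\}$ generated by the relations $i\prec j$ for $i<j$ with $v_i,v_j$
distant. Positions with the same vertex are comparable, since $g$ is reduced.
For a set $S$ of positions put $z^S=\prod_{i\in S}z_{v_i}^{k_i}$, and let $P_S$
be the product of the $P_{v_i}$, $i\in S$, in the order of the word. Then
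\[
\psi(g)=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\,z^T P_S,
\]
and $P_S=0$ unless $S$ is a chain.

Build a non-empty chain $J$ greedily. For $v=0,\dots,4$ in turn, add all
positions with vertex $v$ and positive exponent that are comparable with
everything chosen earlier. Then $z^J$ is lexicographically larger than $z^T$ for
every other chain $T$. Indeed, deleting positions with negative exponent
increases $z^T$. If $T$ has no such positions, then at the first vertex where it
differs from $J$, its positions form a proper subset of those of $J$.

Let $L\supseteq J$ be the set of positions comparable with all of $J$. The
coefficient of $z^J$ is $\pm C$, where $C$ is the ordered product over $j\in L$
of
\[
Q_j=-P_{v_j}\quad(j\in J),\qquad Q_j=I-P_{v_j}\quad(j\notin J).
\]
Its rank is at most one. To show that $C\ne0$ we use the following fact.
\begin{itemize}
\item[$(*)$] If $a<j$ are in $L$, and $a\in J$ or $v_a=v_j$, then there is
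$i\in L$ with $a\le i<j$ and $v_i$ distant from $v_j$.
\end{itemize}
To see this, extend the chain $J\cup\{a,j\}$ to a maximal chain, which lies in
$L$, and let $i$ be the predecessor of $j$ in it.

\emph{Non-vanishing.} Write $x_u=f_u(x)$. Start with $x=-\sum e_v$, whose
coordinates all equal $2\tau-1>0$, and apply the $Q_j$ in increasing order of
$j$. We claim that after step $j$:
\begin{itemize}
\item the coordinates at vertices distant from $v_j$ are positive;
\item if $j\in J$, then $x$ is a negative multiple of $e_{v_j}$;
\item if $j\notin J$, then all coordinates are non-negative.
\end{itemize}
Assume this for the earlier steps. Consider the steps since the last one whose
vertex was distant from $v_j$, or since the start if there was none. By $(*)$
they all have the form $I-P_w$ with $w$ joined to $v_j$, and these do not change
$x_{v_j}$. So $x_{v_j}>0$ just before step $j$. This proves the claim for
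$j\in J$.

If $j\notin J$, the step adds $\tau x_{v_j}$ to the distant coordinates, sets
$x_{v_j}$ to zero, and changes nothing else. The claim follows at once unless
the preceding step was some $a\in J$. In that case $x=-ce_{v_a}$ with $c>0$, and
$v_a$ is distant from $v_j$ by $(*)$. The only negative coordinate, $-c$,
becomes $(\tau^2-1)c>0$. So the claim holds, and $C\ne0$.
\end{proof}

\subsection{The Limit Set}

\begin{proof}[Proof of Theorem \ref{minimal}]
Let $\Gamma$ be the image. Each generator commutes with a non-abelian free
group. A $3\times3$ matrix with non-solvable centralizer is diagonalizable with
a repeated eigenvalue \cite[Proposition 2.1]{Bu}. Since $s_v$ has infinite
order, the image of one of $s_v^{\pm2}$ is thus a scalar multiple of
\[
\psi_v=I+(z_v-1)P_v,
\]
where $z_v>1$ and $P_v$ is a real projection of rank one. (These are no longer
the specific $z_v$ and $P_v$ used above.)

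For joined $v,w$, the projections $P_v,P_w$ commute. They are distinct, because
$s_v$ and $s_w$ have different centralizers, so $P_vP_w=0$. For distant $u,v$
with common neighbor $w$, the projections $P_u,P_v$ have no common eigenvector
in the plane $\ker P_w$, since otherwise $\langle\psi_u,\psi_v\rangle$ would be
solvable. It follows that $\tr P_uP_v\notin\{0,1\}$.

\emph{Zariski density.} The Lie algebra $\mathfrak h$ of the Zariski closure of
$\Gamma$ contains each $P_v-I/3$. From $v=1,4$ we see that it contains
$\mathfrak{sl}(\ker P_0)$. So it contains the centralizer of $P_0$ in
$\mathfrak{sl}(3,\R)$. A proper subalgebra containing this centralizer preserves
$\im P_0$ or $\ker P_0$. But $P_2$ preserves neither, as
$\tr P_0P_2\notin\{0,1\}$. Hence $\mathfrak h=\mathfrak{sl}(3,\R)$.

\emph{Limits of rank two.} Let $\Sigma$ be the closure of $\R^\times\Gamma$ in
the space of $3\times3$ matrices. It is a semigroup. Put
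\[
Z=\{t\in\R^\times: P_0+tP_1\in\Sigma\}.
\]
We show that $Z=\R^\times$. By Dirichlet's approximation theorem there are
integers $l,m\to\infty$ with $z_1^m/z_0^l\to1$. Then
$z_0^{-l}\psi_0^l\psi_1^m\to P_0+P_1$, so $1\in Z$. The set $Z$ is closed in
$\R^\times$ and closed under products. Multiplying by $(\psi_0/z_0)^{\pm1}$
shows that $z_0Z=Z$. A non-empty closed subsemigroup of the compact group
$\R^\times/\langle z_0\rangle$ is a subgroup, so $Z$ is a subgroup.

For $h\in\langle\psi_1,\psi_4\rangle$ put $\kappa(h)=\tr(P_1h)$. Then
\[
(P_0+P_1)h(P_0+P_1)=P_0+\kappa(h)P_1,
\]
so every non-zero value of $\kappa$ lies in $Z$. Let $y=\tr P_1P_4$. The values
$\kappa(\psi_4^k)=1+(z_4^k-1)y$ are distinct, and tend to $1-y\ne0$ as
$k\to-\infty$. So $Z$ is not discrete, and it contains all positive reals. If
$y<0$ or $y>1$, one of these values is negative. If $0<y<1$, then as
$k\to-\infty$,
\[
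\kappa(\psi_4\psi_1^k\psi_4\inv)\to1-\kappa(\psi_4)\kappa(\psi_4\inv)
=-(z_4+z_4\inv-2)\,y(1-y)<0.
\]
Thus $Z=\R^\times$ in every case.

\emph{Minimality.} Let $\Lambda$ be a minimal non-empty closed invariant set of
flags. By Zariski density it contains a flag $(\R x,E)$ with $P_0x\ne0$,
$P_1x\ne0$, and $P_0+P_1$ injective on the plane $E$. Apply elements of
$\R^\times\Gamma$ tending to $P_0+tP_1$. In the limit we find that $\Lambda$
contains $(\R(P_0x+tP_1x),E_0)$ for all $t\ne0$, where $E_0=\im(P_0+P_1)$. So
$\Lambda$ contains every flag with plane $E_0$.

Consider the flags whose plane has this property. They form a non-empty closed
invariant subset of $\Lambda$, which must be all of $\Lambda$. In other words,
$\Lambda$ is stable under changing the line of a flag. The same argument for the
dual representation shows that it is stable under changing the plane. Any two
flags are connected by such changes, so $\Lambda$ contains every flag.
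\end{proof}

In the symmetric space of $SL(3,\R)$, each orbit of $SL(3,\R)$ in $X(\infty)$ is
an equivariant quotient of the flag manifold, of positive dimension. By Theorem
\ref{minimal}, no point of $X(\infty)$ is isolated in its $\Gamma$-orbit. The
ping-pong argument of \cite{Wa} would produce such a point. It therefore cannot
be repaired for $A(C_5)$ in $SL(3,\R)$ by any choice of geodesics or translation
lengths.

\end{document}
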